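\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Maximal Bootstrap Percolation Time on the Hypercube\\ via Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-neighbour bootstrap process on a graph infects, at each step and forever, all sites with at least $r$ infected neighbours. Hartarsky showed that for fixed $r\geq 3$ the longest it can take to infect the whole $d$-dimensional hypercube is $\frac{2^d}{d}(\log d)^{-O(1)}$. His proof rests on a theorem of Evdokimov about generalised snakes in the box. We give a short self-contained proof, which needs no result on snakes. It also removes the logarithmic factor, so that the maximal percolation time is $\Theta\left(\frac{2^d}{d}\right)$, as Hartarsky conjectured.
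\end{abstract}

\section{Introduction}
The $r$-neighbour bootstrap process goes back to the work of Chalupa, Leath and Reich~\cite{CLR} on disordered magnets. At time $0$ some vertices (sites) of a graph are infected and the others are healthy. A healthy site with at least $r$ infected neighbours at time $t$ is infected from time $t+1$ on. The initial set \emph{percolates} if at some time no healthy site is left, and the first such time is its \emph{percolation time}.

On the hypercube, random initial sets were studied by Balogh and Bollob\'as~\cite{BB} and by Balogh, Bollob\'as and Morris~\cite{BBM}. Among the extremal questions, the least size of a percolating set was found asymptotically by Morrison and Noel~\cite{MN} (see~\cite{Noel} for recent progress). Our subject is the greatest possible percolation time. For $r=2$ Przykucki~\cite{Prz} showed that it equals $\lfloor d^2/3\rfloor$ in dimension $d$. For fixed $r\geq3$ Hartarsky~\cite{Har} proved that it is $\frac{2^d}{d}(\log d)^{-O(1)}$ and conjectured that its order is $\frac{2^d}{d}$. We know of no other proof of his theorem and of no earlier proof of the conjecture.

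The difficulty lies in the lower bound, which has two parts in~\cite{Har}. The first concerns $3$-snakes~\cite{Sin}, that is, paths on which sites at least $3$ steps apart are at distance at least $3$ in the hypercube. The existence of $3$-snakes of length of order $\frac{2^d}{d(\log d)^2}$ is quoted from Evdokimov~\cite{Evd76}. The second part turns a $3$-snake into a slowly percolating set, using ten extra dimensions, a specially prepared end of the snake and a detailed case analysis.

We replace both parts by short arguments and obtain the conjectured order. All that we require of the path is that it be induced and that no site have three neighbours on it. Any such path gives a slowly percolating set with four extra dimensions, because the path can itself be reused to complete the percolation. Moreover, such paths of length of order $\frac{2^d}{d}$ are easy to build from Hamilton cycles of smaller cubes.

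Several ideas below are borrowed. From~\cite{Har} we keep the plan of giving each site of a path two infected neighbours and of finishing with the help of an infected subcube of codimension $2$. The reductions~\eqref{eq:mono} and the observation behind the upper bound also come from there. Filling a cube one subcube at a time is standard (see~\cite{BB,MN}). Joining paths in parallel subcubes along a Gray code, with different families of paths in the even and the odd subcubes, is a classical method for the snake-in-the-box problem; see Evdokimov's survey~\cite{Evd14}, Abbott and Katchalski~\cite{AK} and, recently, Taylor~\cite{Tay}. The map $h$ in Lemma~\ref{lem:stairs} is the syndrome map of a Hamming code. Finally, keeping several copies of a word and updating them in turn, as our staircases do, is familiar from error-correcting Gray codes (see e.g.~\cite{LP}).

\section{Notation}
We collect here a few conventions and elementary facts.

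\paragraph{Hypercubes}
We regard the hypercube $Q_d=\{0,1\}^d$ both as a graph and as a vector space over $\mathbb F_2$ with basis $e_1,\dots,e_d$. A site is \emph{even} or \emph{odd} according to its number of $1$s. A \emph{subcube} is obtained by fixing some of the coordinates. We identify $Q_{m+n}$ with $Q_m\times Q_n$ and write $Q_2=\{00,01,10,11\}$. The length of a path or cycle is its number of edges. For $d\geq2$ the graph $Q_d$ has a Hamilton cycle: follow a Hamilton path of $Q_{d-1}$ in one half and return along its copy in the other.

\paragraph{Percolation times}
Let $M_r(d)$ be the largest percolation time of a percolating set for the $r$-neighbour process on $Q_d$. Then
\begin{equation}
\label{eq:mono}
M_r(d+1)\geq M_r(d)\qquad\text{and}\qquad M_{r+1}(d+1)\geq M_r(d)\,.
\end{equation}
Indeed, let $A$ attain $M_r(d)$. For the first inequality start from $A\times\{0,1\}$. By symmetry the neighbour of a healthy site in the other half is always healthy, so both halves copy the evolution of $A$. For the second start from $(A\times\{0\})\cup(Q_d\times\{1\})$, which gives each site of $Q_d\times\{0\}$ exactly one additional infected neighbour.

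\paragraph{Thin cycles}
\begin{defn}
A path or cycle in $Q_m$ is \emph{thin} if every site of $Q_m$, whether on it or not, has at most two neighbours on it. For $m\geq 2$ let $c(m)$ be the greatest length of a thin cycle in $Q_m$.
\end{defn}
A thin cycle has no chord, so deleting one of its sites leaves a thin induced path.

\section{The Main Result}
We prove the following theorem, which contains both the main theorem and the conjecture of~\cite{Har}.
\begin{thm}
\label{th:main}
For all $r\geq3$ and $d\geq r+17$
\[2^{-r-5}\,\frac{2^d}{d}\leq M_r(d)\leq(r+2)\,\frac{2^d}{d-r+1}\,.\]
In particular, $M_r(d)=\Theta\left(\frac{2^d}{d}\right)$ for every fixed $r\geq3$.
\end{thm}
The first step towards the lower bound is to pass from thin cycles to the bootstrap process.
\begin{lem}
\label{lem:time}
For all $m\geq2$ we have $M_3(m+4)\geq c(m)-3$.
\end{lem}
The idea is to cut the cube into four layers. One is fully infected, and in the opposite one the infection crawls along a thin path. The other two contain one infected site each, placed just beyond the end of the path. When the infection arrives there, it runs back along the path in these two layers, and this suffices to fill them.

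\begin{proof}
Let $T=c(m)-3$ and let $x_0,\dots,x_{T+1}$ be a thin induced path in $Q_m$. By~\eqref{eq:mono} we may replace $Q_m$ by the smallest subcube containing this path, so we assume that no coordinate is constant on it. Put $P=\{x_0,\dots,x_T\}$. In $Q_{m+2}=Q_m\times Q_2$ define, for $0\leq t\leq T$,
\[z=(x_{T+1},00)\,,\qquad B_t=\bigl(P\times\{01,10\}\bigr)\cup\bigl(\{x_0,\dots,x_t\}\times\{00\}\bigr)\,.\]
As the path is induced, $z$ has no neighbour in $B_t$ for $t<T$. Split $Q_{m+4}$ into the layers $L_f=Q_{m+2}\times\{f\}$, $f\in Q_2$, and set
\[A_t=\bigl(B_t\times\{00\}\bigr)\cup\{(z,01),(z,10)\}\cup L_{11}\,.\]
We run the $3$-neighbour process from $A_0$.

\paragraph{Claim 1} For $0\leq t\leq T$ the infected set at time $t$ is $A_t$.

\medskip
Suppose that this holds for some $t<T$ and consider the healthy sites at time $t$.
\begin{itemize}
\item The only possible infected neighbours of $(y,01)$ are $(y,11)$, $(y,00)$ and $(z,01)$. All three occur only if $y$ is a neighbour of $z$ in $B_t$, and there is none. The layer $L_{10}$ is symmetric.
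\item The site $(z,00)$ has just two infected neighbours, $(z,01)$ and $(z,10)$.
\item For any other site $(y,00)$ only the neighbours of $y$ in $B_t$ count. Write $y=(x,f)$ with $f\in Q_2$. If $x\notin P$, they are of the form $(x',f)$ with $x'\in P$, so by thinness there are at most two. If $x\in P$, then $f\in\{00,11\}$ and $y$ has the two neighbours $(x,01)$ and $(x,10)$. It has a third exactly when $f=00$ and $x$ is adjacent to one of $x_0,\dots,x_t$, that is, when $y=(x_{t+1},00)$.
\end{itemize}
So the infected set at time $t+1$ is $A_{t+1}$, and Claim~1 follows by induction.

\paragraph{Claim 2} The set $A_T$ percolates.

\medskip
We use the following evident rule three times: a connected set $S$ is eventually infected if one of its sites is, and each of its other sites has two eventually infected neighbours outside $S$.

The set $B=B_T\cup\{z\}$ is connected and no coordinate of $Q_{m+2}$ is constant on it. The site $(z,01)$ is infected and each site of $B_T\times\{01\}$ has infected neighbours in both $L_{00}$ and $L_{11}$. By the rule, $B\times\{01\}$ becomes infected.

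Let $F$ be a maximal subcube of $L_{01}$ which contains $(z,01)$ and is eventually infected. If $F\neq L_{01}$, some edge of $B\times\{01\}$ leaves $F$, say in direction $e_i$. Then $F+e_i$ contains an eventually infected site, and each of its sites has one neighbour in $F$ and one in $L_{11}$. By the rule, the larger subcube $F\cup(F+e_i)$ becomes infected, a contradiction. Hence $L_{01}$ becomes infected, and so does $L_{10}$ by symmetry. The rule now applies to $L_{00}$, which proves Claim~2.

\medskip
By the two claims, $A_0$ percolates and needs at least $T$ steps to do so.
\end{proof}

We now construct a long thin cycle. It will visit the fibres $\{v\}\times Q_{2k+2}$ of $Q_n\times Q_{2k+2}$ one after another and spend at least $2^k$ steps in each, where $2^k$ is of order $n$. The routes through the fibres behave like the rows and columns of a grid, with rows for even $v$ and columns for odd $v$. Distinct rows are disjoint, as are distinct columns, and this keeps the cycle thin. Every row meets every column, and this lets it pass from one fibre to the next.

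\begin{lem}
\label{lem:stairs}
Let $2\leq n\leq2^{k-1}$. There are thin cycles $C_v$, $v\in Q_n$, of length $2^{k+1}$ in $Q_{2k}$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{it:disjoint} if $u$ and $v$ are at distance $2$, then $C_u$ and $C_v$ are disjoint;
\item\label{it:meet} if $u$ and $v$ are adjacent, then $C_u$ and $C_v$ have an even site in common.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a Hamilton cycle $(g_i)$ of $Q_k$, with indices modulo $2^k$. For a graph automorphism $\varphi$ of $Q_k$ define the \emph{staircase} $R_\varphi$ to be the closed walk
\[(g_0,\varphi(g_0)),\ (g_1,\varphi(g_0)),\ (g_1,\varphi(g_1)),\ (g_2,\varphi(g_1)),\ \dots\]
in $Q_k\times Q_k$. Its sites of one parity are the $(g_i,\varphi(g_i))$ and those of the other parity are the $(g_{i+1},\varphi(g_i))$. In each list either component determines $i$. Thus $R_\varphi$ is a cycle of length $2^{k+1}$ and
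\begin{equation}
\label{eq:stairs}
\text{distinct sites of $R_\varphi$ of equal parity differ in both components.}
\end{equation}
The neighbours of a site $(a,b)$ all have the same parity, and each has first component $a$ or second component $b$. By~\eqref{eq:stairs} at most two of them lie on $R_\varphi$, so $R_\varphi$ is thin.

Let $\sigma$ be the cyclic shift of the coordinates of $Q_k$. Since $n\leq 2^{k-1}$, there is a linear map $h\colon Q_n\to Q_k$ sending $e_1,\dots,e_n$ to distinct even sites. All values of $h$ are then even. Set
\[C_v=\begin{cases}R_{\mathrm{id}}+(0,h(v))&\text{if $v$ is even,}\\ R_\sigma+(0,h(v))&\text{if $v$ is odd.}\end{cases}\]

For~\ref{it:disjoint}, let $u+v=e_i+e_j$ with $i\neq j$. Then $h(u)\neq h(v)$, and $C_u$ and $C_v$ are translates of the same staircase. If they shared a site $(a,b)$, this staircase would contain both $(a,b+h(u))$ and $(a,b+h(v))$, contrary to~\eqref{eq:stairs}.

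For~\ref{it:meet}, let $u$ be even and $v$ odd. The image of the linear map $a\mapsto a+\sigma(a)$ contains the vectors $e_i+e_{i+1}$, which span the even sites of $Q_k$. So $a+\sigma(a)=h(u)+h(v)$ for some $a$. The site $(a,a+h(u))=(a,\sigma(a)+h(v))$ is even and lies on both cycles.
\end{proof}

\begin{lem}
\label{lem:cycle}
Let $2\leq n\leq2^{k-1}$. Then $c(n+2k+2)\geq2^n(2^k+3)$.
\end{lem}
\begin{proof}
Take the cycles of Lemma~\ref{lem:stairs} and a Hamilton cycle $(v_i)$ of $Q_n$, with indices modulo $2^n$. By~\ref{it:meet} we can choose even sites $p_i\in C_{v_i}\cap C_{v_{i+1}}$. By~\ref{it:disjoint}, applied to $v_{i-1}$ and $v_{i+1}$, we have $p_{i-1}\neq p_i$. Let $P_i$ be an arc of $C_{v_i}$ from $p_{i-1}$ to $p_i$ of length at least $2^k\geq4$. This path is thin. It is also induced, since $C_{v_i}$ has no chord and the two ends, being even, are not adjacent.

Let $f_i=00$ if $v_i$ is even and $f_i=11$ if $v_i$ is odd. Let $W_i$ be the path in $Q_{2k}\times Q_2$ which starts at $(p_{i-1},01)$, runs through $P_i\times\{f_i\}$ and stops at $(p_i,01)$. It has at least $2^k+3$ sites and ends where $W_{i+1}$ begins. The disjoint paths $\{v_i\}\times W_i$ therefore join into a cycle of length at least $2^n(2^k+3)$ in $Q_n\times Q_{2k}\times Q_2$.

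To see that this cycle is thin, consider any site $(v_i,p,f)$ of the cube. Call its neighbours on the cycle \emph{inner} if they lie in $\{v_i\}\times W_i$ and \emph{outer} otherwise. An outer neighbour has the form $(v_j,p,f)$, with $v_j$ adjacent to $v_i$ and $(p,f)\in W_j$. In particular $f_j=f_i+11$ and $p\in C_{v_j}$. Two neighbours of $v_i$ are at distance $2$, so by~\ref{it:disjoint} there is at most one outer neighbour.
\begin{itemize}
\item If $f=f_i$, there is no outer neighbour. The inner ones are given by the neighbours of $p$ on $P_i$, together with $(v_i,p,01)$ if $p$ is an end of $P_i$. As $P_i$ is thin and induced, there are at most two.
\item If $f=01$ and $p$ is odd, there is no outer neighbour, as all the $p_j$ are even. Three inner neighbours would require $p$ to lie on $P_i$ and be adjacent to both its ends. This is impossible on an induced path of length at least $4$.
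\item In the remaining cases there is at most one inner neighbour. The only candidate is $(v_i,p,01)$ if $f=f_i+11$. It is $(v_i,p,f_i)$ if $f=10$, or if $f=01$ and $p$ is even.
\end{itemize}
In every case the site has at most two neighbours on the cycle.
\end{proof}

The upper bound is a single double count.
\begin{lem}
\label{lem:upper}
For all $d\geq r$ we have $(d-r+1)M_r(d)\leq(r+2)2^d$.
\end{lem}
\begin{proof}
Take a set with percolation time $T=M_r(d)$ and let $\tau(u)$ be the time at which $u$ becomes infected. Every site $u$ has at most $r-1$ neighbours infected by time $\tau(u)-2$. For each $1\leq t\leq T$ pick a site $w_t$ with $\tau(w_t)=t$, and count the pairs $(t,u)$ such that $u$ is adjacent to $w_t$ and $\tau(u)\geq t-1$. Each $t$ belongs to at least $d-r+1$ pairs. Each $u$ belongs to at most $r-1$ pairs with $t\leq\tau(u)-2$ and to at most three others, those with $|t-\tau(u)|\leq1$.
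\end{proof}

It remains to choose the parameters.
\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $d\geq20$, $k=\lceil\log_2d\rceil+1$ and $n=d-2k-6$. Then $2\leq n\leq2^{k-1}$ and $2^k<4d$. Lemmas~\ref{lem:time} and~\ref{lem:cycle} give
\[M_3(d)\geq c(n+2k+2)-3\geq2^{n+k}=2^{d-k-6}\geq\frac{2^{d-8}}{d}\,.\]
For $r\geq3$ and $d\geq r+17$ it follows from~\eqref{eq:mono} that $M_r(d)\geq M_3(d-r+3)\geq2^{d-r-5}/d$. Lemma~\ref{lem:upper} supplies the other inequality.
\end{proof}

\section{Conclusion and open problems}
The $3$-neighbour process asks less of a path than the definition of a $3$-snake does. Distant parts of the path may come within distance $2$ of each other, provided no three of its sites have a common neighbour. Staircases make full use of this freedom, since $(a,\varphi(a))$ and $(a',\varphi(a'))$ are at distance $2$ for every edge $aa'$ of $Q_k$. In particular, Lemma~\ref{lem:cycle} is not a statement about $3$-snakes.

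With the order of $M_r(d)$ known, one may ask for the constant, which we have not tried to optimise.
\begin{question}
For fixed $r\geq3$, does $d\,2^{-d}M_r(d)$ converge as $d\to\infty$?
\end{question}
Our construction rounds $d$ up to a power of $2$, so the constant it yields oscillates with $d$. The two bounds of Theorem~\ref{th:main} also depend very differently on $r$, because~\eqref{eq:mono} gives up half of the cube each time $r$ increases.
\begin{question}
Is there an absolute constant $\varepsilon>0$ such that $M_r(d)\geq \varepsilon r\frac{2^d}{d}$ for every $r\geq3$ and all $d$ large enough in terms of $r$?
\end{question}

\end{document}
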